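\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Deligne's Hochschild cohomology conjecture by a direct comparison of
squares and cacti.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

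\begin{quotation}
\noindent
ABSTRACT: McClure and Smith proved that the operad generated by the unit, the
cup product and the braces on Hochschild cochains is quasi-isomorphic over the
integers to the singular chains of the little 2-cubes operad. They also proved
that an operad equivalent to the little 2-cubes acts on the totalization of any
operad with multiplication in spaces or spectra. We give a short,
self-contained proof of both theorems. The comparison is made by one explicit
suboperad of the product of the little 2-cubes and the cacti. It uses no
recognition principle, homotopy colimit or resolution of operads.
\end{quotation}

\section{Introduction.}

Let $R$ be an associative ring. A Hochschild $p$-cochain is a homomorphism
$x:R^{\otimes p}\to R$, and it is {\it normalized} if it vanishes whenever one
of its arguments is $1$. The normalized cochains form a complex $\bar C^*(R)$
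with differential $\delta=\sum(-1)^rd^r$, where the $d^r$ are the cofaces
(\ref{cofaces}). This complex has a unit $e=1\in\bar C^0(R)$, a cup product
\[
(x\smallsmile y)(z_1,\dots,z_{p+q})=x(z_1,\dots,z_p)\,y(z_{p+1},\dots,z_{p+q}),
\]
and, for $m\ge1$, a brace operation
\[
x_0\{x_1,\dots,x_m\}=(-1)^\kappa\sum(-1)^\varepsilon\,
x_0(\id,\dots,\id,x_1,\id,\dots,\id,x_m,\id,\dots,\id).
\]
The sum is over the ways of inserting $x_1,\dots,x_m$ in order into $x_0$. If
$x_j$ has degree $p_j$ and is preceded by $n_j$ inputs of the composite, then
\[
\varepsilon=\sum_{j\ge1}(p_j-1)n_j,\qquad
\kappa=\sum_{a<b}p_ap_b+\sum_a a\,p_a .
\]
(In \cite{GV,MS1} the braces are written on the desuspension, with the sign
$(-1)^\varepsilon$ alone. We work on the unshifted complex, so that the cup
product has degree 0. Up to a factor depending only on $m$, the sign
$(-1)^\kappa$ is the one that the braces acquire under the identification
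$x\mapsto(-1)^{p(p-1)/2}\Sigma^{-1}x$.)

Multilinear operations on $\bar C^*(R)$ form a chain operad. An operation $\nu$
has degree $q$ if it lowers cochain degree by $q$, its boundary is
$\partial\nu=\delta\nu-(-1)^q\nu\delta$, and compositions and permutations
follow the Koszul sign rule. Let $\cH$ be the operad generated by $e$,
$\smallsmile$ and the braces, two operations being equal when they agree for
every ring. It is closed under $\partial$, as our proof will show again.

Write $S_*$ for normalized singular chains with integer coefficients; by means
of the shuffle map, $S_*$ takes topological operads to chain operads. In 1993
Deligne asked whether a version of $S_*\cC_2$, where $\cC_2$ is the little
2-cubes operad, acts on Hochschild cochains. McClure and Smith
\cite[Theorem 1.1]{MS1} gave the following answer.

\begin{theorem}\label{chainthm}
The chain operads $S_*\cC_2$ and $\cH$ are connected by quasi-isomorphisms of
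chain operads over $\mathbb Z$.
\end{theorem}

They also proved a version for spaces and spectra, which is Theorem
\ref{topthm} below. Our purpose is to give a simpler proof of both.

Deligne's question has received many answers; see for instance \cite{Ta,KS} and
\cite[Section 5.3]{Lu}. The hard step in the two theorems above is to show that
a certain combinatorial operad is equivalent to $\cC_2$ {\it as an operad}. In
\cite{MS1}, and in the work of Kaufmann \cite{Ka1,Ka2}, one first determines
the homotopy type of each space and then applies Fiedorowicz's recognition
principle. The shortest proofs that we know are those of McClure and Smith
\cite{MS2,MS3}, Berger and Fresse \cite{BF}, and Batanin and Berger \cite{BB}.
They rest on Berger's method \cite{Be}: both operads are cut into contractible
pieces indexed by the operad of complete graphs, and the resulting colimits are
compared with homotopy colimits. That method applies to the little $n$-cubes
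for all $n$, but it is delicate. Beuckelmann and Moerdijk \cite{BM} give a
complete account, with corrections to the earlier literature.

We compare the two operads directly. Call a configuration of little squares
{\it compatible} with a cactus if
\begin{quote}
a lobe that is nested in another has its square above the other's square, and
squares whose heights overlap have the same left-to-right order as their lobes.
\end{quote}
The compatible pairs form a suboperad of the product of the two operads. The
configurations compatible with a given cactus are contracted by two
straight-line homotopies. The cacti compatible with a given configuration are
contracted by removing the highest square. It follows that both projections are
weak equivalences. This argument, in Sections \ref{seccompare} and
\ref{secslices}, is the main new point, and it needs no knowledge of the
homotopy type of either operad. There are two further economies at the chain
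level. A subcomplex of the singular chains replaces the resolutions of operads
used in \cite{MS1}, and compatibility with the Hochschild differential has to
be checked only in cochain degree 0.

Several ingredients are borrowed. The cactus operad that we use is the operad
$\cD_2$ of \cite{MS3}, in the form given to it by Salvatore \cite{Sa}, and its
action on $\Tot$ is theirs. Its cells and their relation to braces go back to
\cite{MS1,MS2,Ka2}, and the notation of words with bars is from \cite{BB}. We
prove everything that we need about them. The two relations used to define
compatibility are the two edge labels of Berger's graphs, and the use of height
to order overlapping intervals is Budney's \cite{Bu}. Comparing two spaces
through a relation goes back to Dowker \cite{Do}, and \cite[Section 3]{BM} uses
a suboperad of a product to compare operads of posets. The closest direct
comparisons with cacti are those of Hepworth \cite{He} and of Koytcheff and
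Zhang \cite{KZ}. Hepworth relates framed discs to cacti by an operad of homotopy
equivalences, using Kaufmann's calculation of the homotopy types. Koytcheff and
Zhang construct equivariant equivalences from squares to cacti, which are not
maps of operads.

Here is the plan. Section \ref{secwords} states Theorem \ref{topthm} and
introduces words. Section \ref{seccacti} defines the cactus operad $\cD$, and
Section \ref{secaction} makes it act on $\Tot$. Section \ref{secchains}
compares $S_*\cD$ with $\cH$. Sections \ref{seccompare} and \ref{secslices},
which can be read directly after Section \ref{seccacti}, compare $\cD$ with
$\cC_2$. Apart from textbook facts, the only result that we quote is McCord's
criterion for a weak equivalence, stated in Section \ref{seccompare}.

\section{Operads with multiplication and words.}\label{secwords}

In this section we state the topological theorem and set up a notation for the
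operations in an operad with multiplication. Spaces are compactly generated,
and spectra are the $S$-modules of \cite{EKMM}.

An {\it operad with multiplication} \cite{GV} is a non-symmetric operad $\cO$
with elements $e\in\cO(0)$ and $\mu\in\cO(2)$ such that
$\mu\circ_1\mu=\mu\circ_2\mu$ and $\mu\circ_1e=\mu\circ_2e=\id$. (For spectra,
$e$ and $\mu$ are maps from $S$.) It gives a cosimplicial object $\cO^\bullet$:
for $x\in\cO(n)$,
\begin{equation}\label{cofaces}
d^0x=\mu\circ_2x,\quad d^rx=x\circ_r\mu\ \ (1\le r\le n),\quad
d^{n+1}x=\mu\circ_1x,\quad s^rx=x\circ_{r+1}e .
\end{equation}
The Hochschild complex comes from $\cO(n)=\Hom(R^{\otimes n},R)$, and the
topological Hochschild cohomology of an $S$-algebra from
$\cO(n)=F_S(R^{\wedge n},R)$.

We take $\Delta^n=\{0\le t_1\le\dots\le t_n\le1\}$. The coface $d^0$ prefixes a
$0$, $d^r$ repeats $t_r$, $d^{n+1}$ appends a $1$, and $s^r$ omits $t_{r+1}$.
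Then $\Tot(\cO^\bullet)$ is the space, or spectrum, of cosimplicial maps
$\Delta^\bullet\to\cO^\bullet$. The following is \cite[Theorem 3.3]{MS1}.

\begin{theorem}\label{topthm}
There is a topological operad $\cD$ such that:

{\bf (i)} there are weak equivalences of operads $\cC_2\leftarrow\cZ\to\cD$;

{\bf (ii)} $\cD$ acts on $\Tot(\cO^\bullet)$ for every operad with
multiplication $\cO$ in spaces or in spectra.
\end{theorem}

We shall write composites in $\cO$ as strings. For example, the string
$1\,2\,|\,2\,1\,|\,1\,3$ will stand for $\mu(x_1(x_2(\id),\id),x_3)$: a letter
is repeated before, between and after its arguments, and a bar is a free input.

\begin{definition}
A {\it word} on a finite set of letters is a finite string of these letters and
of bars, in which every letter occurs and which has no subsequence $ijij$ with
$i$ and $j$ distinct letters. It is {\it reduced} if no letter is adjacent to a
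copy of itself. If $i$ occurs $v_i+1$ times, its occurrences are numbered
$0,\dots,v_i$, and the $r$-th {\it gap} of $i$ is the stretch between
occurrences $r-1$ and $r$.
\end{definition}

A letter that occurs inside a gap cannot occur outside it. So a word is
uniquely a concatenation of {\it pieces} with no letters in common, each of
which is a bar or has the form $i\,w_1\,i\cdots i\,w_v\,i$, where $v=v_i$ and
the $w_r$ are words, possibly empty. Given $x_i\in\cO(v_i)$ for each letter
$i$, define the {\it value} $w(x)\in\cO(n)$ of a word with $n$ bars
recursively. A bar has value $\id$. The piece $i\,w_1\,i\cdots i\,w_v\,i$ has
value $x_i(w_1(x),\dots,w_v(x))$. A concatenation of pieces has as its value
the product of their values under $\mu$, the empty product being $e$.

Let $W=W_0|\cdots|W_{v_i}$ be a word on new letters with exactly $v_i$ bars. We
write $w[W]$ for the result of replacing the $r$-th occurrence of $i$ in $w$ by
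the string $W_r$, for every $r$. The renumbering of letters that goes with
$\circ_i$ will be left implicit.

\begin{lemma}\label{values}
{\bf (a)} Prefixing a bar, doubling a bar, appending a bar or deleting a bar
applies the corresponding coface or codegeneracy to the value of a word.

{\bf (b)} The string $w[W]$ is a word, and $w[W](x,y)=w(\dots,W(y),\dots)$,
with $W(y)$ in place of $x_i$.

{\bf (c)} Let $v_i\ge1$, and let $w'$ be $w$ with occurrence $r$ of $i$
deleted. Then $w'(\dots,x,\dots)=w(\dots,d^rx,\dots)$. If occurrences $r$ and
$r+1$ are adjacent in $w$, then also $w(\dots,x,\dots)=w'(\dots,s^rx,\dots)$.
\end{lemma}

\begin{proof}
Replacing the $r$-th bar of a word $w$ by a word $w'$ on new letters gives a
word with value $w(x)\circ_rw'(x')$. This follows by induction on the length of
$w$ from the operad axioms and the associativity and unit laws for $\mu$.
Taking $w$ or $w'$ to be $||$, or $w'$ to be empty, gives (a). For (b), observe
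that $w[W]$ is obtained by putting $w_1,\dots,w_v$ in place of the bars of $W$
and then putting the result in place of $i\,w_1\,i\cdots i\,w_v\,i$. For (c),
apply (a) to the word $i|i|\cdots|i$, whose value is $x$, and substitute the
result using (b).
\end{proof}

\section{The cactus operad $\cD$.}\label{seccacti}

In this section we define $\cD$ and describe its points by words.

\subsection{The operad structure.}

Let $I=[0,1]$, and let $M$ be the monoid of continuous nondecreasing
surjections $I\to I$, with the uniform metric. It is convex. For $f\in M$ let
$J(f)$ be the open interval $f^{-1}(0,1)$. We need two relations on $M$:
\[
f<g\ \text{ if $J(f)$ lies to the left of $J(g)$},\qquad
f\lhd g\ \text{ if $f$ is constant on $J(g)$}.
\]
Since $J(hf)\subset J(f)$ and $J(fh)=h^{-1}J(f)$, each of these relations,
written $\sim$, satisfies
\begin{equation}\label{stable}
f\sim g\ \Longrightarrow\ hf\sim h'g,\qquad\qquad
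f\sim g\iff fh\sim gh
\end{equation}
for all $h,h'\in M$.

\begin{definition}
A {\it cactus} with $k$ lobes is a tuple $f=(f_1,\dots,f_k)\in M^k$ such that
$f_i\lhd f_j$ or $f_j\lhd f_i$ whenever $i\ne j$. The space of these is
$\cD(k)$; in particular $\cD(0)$ is a point. For $g\in\cD(l)$ put
\[
f\circ_ig=(f_1,\dots,f_{i-1},\ g_1f_i,\dots,g_lf_i,\ f_{i+1},\dots,f_k).
\]
\end{definition}

By (\ref{stable}) this is again a cactus. Since composition of functions is
associative, $\cD$ is an operad, the symmetric groups acting by relabelling.

For $k\ge1$ we think of a cactus as a path in $I^k$ from $(0,\dots,0)$ to
$(1,\dots,1)$. Let $\cF(k)$ be the subspace of {\it normalized} cacti, those
with $\sum f_i(t)=kt$, and let $\cF(0)$ be a point. A cactus factors uniquely
as $f=\bar f\phi$ with $\bar f\in\cF(k)$ and $\phi\in M$, namely
$\phi=\frac1k\sum f_i$. The coordinates of $\bar f$ are $k$-Lipschitz, so if
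$g=\bar g\psi$ then
$\|\bar f_i-\bar g_i\|\le\|f_i-g_i\|+k\|\phi-\psi\|$. Therefore
\begin{equation}\label{split}
\cD(k)\cong\cF(k)\times M\qquad(k\ge1).
\end{equation}

\subsection{Presentations and cells.}

Let $w$ be a word on $1,\dots,k$ with $n$ bars, and let
$\Delta_w=\prod_i\Delta^{v_i}$. A point $u\in\Delta_w$ has one coordinate
$u_{i,r}$ for each gap; put also $u_{i,0}=0$ and $u_{i,v_i+1}=1$. Read $w$ from
left to right. At occurrence $r$ of $i$, raise the $i$-th coordinate of a point
of $I^k$ from $u_{i,r}$ to $u_{i,r+1}$ at speed $k$. At a bar, record the time.
Because $w$ has no subsequence $ijij$, the path is a cactus, and we get a
continuous map
\[
\chi_w:\Delta_w\to\cF(k)\times\Delta^n .
\]
We say that $(w,u)$ {\it presents} $(f,t)\in\cD(k)\times\Delta^n$ if
$\chi_w(u)=(\bar f,\phi(t))$. In other words, the path has the same image as
$f$, and it meets the $r$-th bar at the point $f(t_r)$. When $k=0$ we agree
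that the word consisting of $n$ bars presents every $(f,t)$.

Two {\it moves} shorten a presentation without changing what it presents.
\begin{itemize}
\item If $u_i=d^ru_i'$, so that the path does not move during occurrence $r$ of
$i$, delete that occurrence and replace $u_i$ by $u_i'$.
\item If occurrences $r$ and $r+1$ of $i$ are adjacent, merge them and replace
$u_i$ by $s^ru_i$.
\end{itemize}
No move is possible exactly when $w$ is reduced and $u$ is an interior point.
We then call the presentation {\it reduced}.

\begin{lemma}\label{present}
Each $(f,t)$ has exactly one reduced presentation. For given $k$ and $n$ there
are finitely many reduced words.
\end{lemma}

\begin{proof}
We may assume that $k\ge1$ and $f$ is normalized. Cut $I$ at the endpoints of
all the $J(f_i)$. If both $f_i$ and $f_j$ were nonconstant on one of the
resulting open intervals, it would lie in $J(f_i)\cap J(f_j)$, and both
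$f_i\lhd f_j$ and $f_j\lhd f_i$ would fail. So $f$ consists of at most $2k+1$
maximal {\it arcs}, on each of which one coordinate rises at speed $k$. A
subsequence $ijij$ of arcs would again make both relations fail. Cutting the
arcs at the times $t_r$ gives a reduced presentation. Conversely, the
occurrences of letters in any reduced presentation must be exactly these cut
arcs. This proves uniqueness, and it bounds the length of a reduced word.
\end{proof}

It follows that $\cF(k)$ is a finite CW complex, with a cell $\chi_w$ for each
reduced word $w$ without bars. The dimension of the cell is the number of gaps.
Its faces are the words $\partial_{i,r}w$ obtained by deleting occurrence $r$
of a letter $i$ with $v_i\ge1$. These words are reduced, because $jij$ together
with another $i$ would be forbidden. The complex is regular: $\chi_w$ is
injective, since $u_{i,r}$ is the value of $f_i$ on $J(f_j)$ for any letter $j$
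in the $r$-th gap of $i$.

On the open cell $w$, we have $f_i<f_j$ exactly when every $i$ precedes every
$j$, and $f_i\lhd f_j$ exactly when $i$ is not in a gap of $j$. These
conditions pass to faces, so {\it each relation defines a subcomplex of}
$\cF(k)$. If $j$ is in a gap of $i$ we say that $j$ is {\it nested} in $i$. In
that case $f_i\lhd f_j$ is the only relation that holds between the two.

\begin{lemma}\label{compose}
If $(w,u)$ presents $(f,t)$ and $(W,u')$ presents $(g,u_i)$, then $w[W]$, with
the coordinates $u_j$ for $j\ne i$ and $u'$, presents $(f\circ_ig,t)$.
\end{lemma}

\begin{proof}
The path $f\circ_ig$ moves as $f$ does, except that while $f_i$ rises from
$u_{i,r}$ to $u_{i,r+1}$ it runs along $g|_{[u_{i,r},u_{i,r+1}]}$. This is the
part of $g$ described by $W_r$.
\end{proof}

\section{The action of $\cD$ on $\Tot(\cO^\bullet)$.}\label{secaction}

In this section we prove Theorem \ref{topthm}(ii). Put $X=\Tot(\cO^\bullet)$,
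and suppose first that $\cO$ is an operad of spaces. Given $a_1,\dots,a_k\in X$,
$f\in\cD(k)$ and $t\in\Delta^n$, choose a presentation $(w,u)$ of $(f,t)$ and
define
\begin{equation}\label{action}
f(a_1,\dots,a_k)(t)=w\bigl(a_1(u_1),\dots,a_k(u_k)\bigr)\in\cO(n).
\end{equation}
The $a_i$ commute with cofaces and codegeneracies, so by Lemma \ref{values}(c)
neither move changes the right side. By Lemma \ref{present} it is therefore
independent of the presentation.

A coface or codegeneracy applied to $t$ changes the bars of $w$ as in Lemma
\ref{values}(a) and leaves $u$ alone. Hence (\ref{action}) is cosimplicial in
$t$. It depends on $(f,t)$ only through its image in $\cF(k)\times\Delta^n$.
That space is a quotient of the finite disjoint union of the compact spaces
$\Delta_w$ with $w$ reduced, and on each $\Delta_w\times X^k$ the formula is
continuous. So we have continuous maps $\cD(k)\times X^k\to X$.

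They are equivariant by construction. The identity cactus acts as the identity,
because $(\id,t)$ is presented by $(1|1|\cdots|1,\,t)$. Finally, in the
notation of Lemma \ref{compose}, Lemma \ref{values}(b) gives
\[
(f\circ_ig)(\dots,b_1,\dots,b_l,\dots)(t)
=w\bigl(\dots,W(b_1(u'_1),\dots,b_l(u'_l)),\dots\bigr),
\]
and the inner value is $g(b_1,\dots,b_l)(u_i)$. This is the operad law.

For spectra, recall that $S$-modules are topologically enriched, that $\wedge$
is continuous, and that $\Map(T,X)=\Tot\Map(T,\cO^\bullet)$ for every spectrum
$T$. Read an element $x_i\in\cO(v_i)$ as a map $T_i\to\cO(v_i)$, the value
$w(x)$ as a map $T_1\wedge\dots\wedge T_k\to\cO(n)$, and $a_i$ as a map
$T_i\to X$. Lemma \ref{values} and the argument above apply unchanged, and they
are natural in the $T_i$. Taking each $a_i$ to be the identity of $X$ gives the
required map of operads $\cD(k)\to\Map(X^{\wedge k},X)$. \qed

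\section{The chain operad of $\cD$.}\label{secchains}

In this section we connect $S_*\cD$ to $\cH$ through the cellular chains of the
complexes $\cF(k)$.

Let $\cD^q(k)$ be the space of cacti whose normalization is in the
$q$-skeleton. Suppose that $f$ has reduced presentation $(w,u)$ with $q$ gaps,
and that the reduced word of $g$ has $q'$ gaps. Each of the $v_i$ points of
$u_i$ cuts at most one arc of $g$ in two. So the reduced word $V$ of $(g,u_i)$
has at most $q'+v_i$ gaps, and $w[V]$ has at most $q+q'$. Moves only remove
gaps, so Lemma \ref{compose} shows that $\circ_i$ takes $\cD^q\times\cD^{q'}$
into $\cD^{q+q'}$. The groups
\[
\cK_q(k)=H_q(\cD^q(k),\cD^{q-1}(k))
\]
therefore form a chain operad under the shuffle product. By (\ref{split}),
$\cK(k)$ is the cellular chain complex of $\cF(k)$.

\begin{proposition}\label{decalage}
There are quasi-isomorphisms of chain operads $S_*\cD\leftarrow\cA\to\cK$.
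\end{proposition}

\begin{proposition}\label{KH}
The chain operads $\cK$ and $\cH$ are isomorphic.
\end{proposition}

Together with Theorem \ref{topthm}(i), these give quasi-isomorphisms
\[
S_*\cC_2\longleftarrow S_*\cZ\longrightarrow S_*\cD\longleftarrow\cA
\longrightarrow\cK\cong\cH,
\]
which prove Theorem \ref{chainthm}.

\begin{proof}[Proof of Proposition \ref{decalage}]
We use Deligne's d\'ecalage \cite[1.3.3]{De}. Put
\[
\cA_q(k)=\{\,z\in S_q\cD^q(k)\ :\ \partial z\in S_{q-1}\cD^{q-1}(k)\,\}.
\]
By the Leibniz rule this is a suboperad of $S_*\cD$, and taking the relative
homology class of $z$ is a map of chain operads $\cA\to\cK$. In each arity the
definition gives
\[
H_q\cA=H_q(\cD^q)\big/\,\partial H_{q+1}(\cD^{q+1},\cD^q).
\]
The usual proof that cellular and singular homology agree
\cite[Theorem 2.35]{Ha} consists in showing that this quotient maps
isomorphically to both $H_q\cD$ and $H_q\cK$.
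\end{proof}

\subsection{The structure of $\cK$.}

An ordering $\gamma_1,\dots,\gamma_q$ of the gaps of $w$ orients $\Delta_w$, by
the coordinates $-u_{\gamma_1},\dots,-u_{\gamma_q}$. The {\it standard order}
lists the gaps by letter, and for each letter from left to right. With standard
orders we have the usual formula for the boundary of a product of simplices,
\begin{equation}\label{boundary}
\partial w=\sum_{i,r}(-1)^{v_1+\dots+v_{i-1}+r}\,\partial_{i,r}w .
\end{equation}

A {\it marking} of a word $w$ without bars is obtained by replacing each
occurrence of each letter $i$ by a string $i|i|\cdots|i$ with zero or more
bars. Its gaps are those of $w$, together with one gap $i|i$ for each bar. The
only marking of the empty word is the empty word.

Let $V$ be a marking of $w'$ with $v_i(w)$ bars. The gaps of $w[V]$ are then
those of $w$ together with those of $w'$, the $r$-th gap of $i$ being
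identified with the gap around the $r$-th bar of $V$. We order them by listing
the gaps of $w$ first.

\begin{lemma}\label{cellcomp}
In $\cK$ we have $w\circ_iw'=\sum_Vw[V]$, where $V$ runs over the markings of
$w'$ with $v_i(w)$ bars and a word that is not reduced counts as zero.
\end{lemma}

\begin{proof}
Suppose that $w'$ has $l\ge1$ letters; then every $w[V]$ is reduced. Consider
the map $\Delta_w\times\Delta_{w'}\to\cF(k+l-1)$ that sends $(u,u')$ to the
normalization of $\chi_w(u)\circ_ig$, where $g=\chi_{w'}(u')$. By the count at
the start of this section, the image of $(u,u')$ is in the
$(q+q'-1)$-skeleton unless $u$ and $u'$ are interior and the reduced word $V$
of $(g,u_i)$ is a marking of $w'$.

The points with a given $V$ form an open set, which by Lemmas \ref{present} and
\ref{compose} maps bijectively to the open cell $w[V]$. On this set the map
leaves all coordinates alone, except that $u_{i,r}$ becomes $g_m(u_{i,r})$,
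where $m$ is the letter beside the $r$-th bar of $V$. This number is
$l\,u_{i,r}$ plus an affine function of $u'$. The Jacobian matrix is thus
triangular with positive diagonal, and the degree is $+1$.

If $w'$ is empty, the composition deletes the letter $i$. This lowers the
dimension unless $v_i=0$ and the remaining word is reduced, and in that case no
coordinate changes.
\end{proof}

\subsection{Proof of Proposition \ref{KH}.}

Let $w$ be a word without bars, with ordered gaps $\gamma_1,\dots,\gamma_q$.
For a marking $W$, let $\beta_1,\dots,\beta_n$ be the gaps around its bars,
from left to right. Let $\sgn(W)$ be the sign of the permutation that takes the
standard order of the gaps of $W$ to
\[
\gamma_q,\dots,\gamma_1,\beta_1,\dots,\beta_n .
\]
(A similar rule for signs appears in \cite[Section 2]{MS2}.) For normalized
cochains $x_i$ of degree $p_i$, define
\[
\theta(w)(x_1,\dots,x_k)=\sum_W\sgn(W)\,W(x_1,\dots,x_k),
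\]
summing over the markings with $v_i(W)=p_i$ for all $i$. This cochain has
degree $\sum p_i-q$. It is normalized, because each of its inputs goes directly
into some $x_i$. If $w$ is not reduced it is zero, because an empty gap puts
$1$ into some $x_i$. We show in four steps that $\theta$ is an isomorphism from
$\cK$ to $\cH$.

\medskip\noindent
{\bf Step 1: $\theta$ is a map of graded operads.}
Clearly $\theta(1)$ is the identity. Relabelling the letters permutes blocks of
sizes $p_i$ in the standard order, which gives the Koszul sign, so $\theta$ is
equivariant.

By Lemma \ref{values}(b), the terms of $\theta(w)\circ_i\theta(w')$ are the
values of the words $W[W']$, where $W$ marks $w$ and $W'$ marks $w'$ with
$v_i(W)$ bars. The bars of $W'$ correspond to the gaps of $i$ in $W$. Keeping
only those that correspond to gaps of $w$ gives a marking $V$ of $w'$, and
$W[W']$ is a marking of $w[V]$. Conversely, $V$ and a marking of $w[V]$
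determine $W$ and $W'$: each bar beside a letter of $w'$ is added both to $V$
and to the appropriate occurrence of $i$ in $w$, and the other bars are added
to $w$ alone. By Lemma \ref{cellcomp}, the terms are thus those of
$\theta(w\circ_iw')$.

To compare signs, start with the standard order for $W[W']$. Rearrange the gaps
of $W'$ as $\gamma'_{q'},\dots,\gamma'_1,\beta'_1,\beta'_2,\dots$, and move the
$\gamma'$ to the front. What follows them is the standard order for $W$, which
we rearrange in turn. Hence
\[
\sgn(W[W'])=(-1)^{q'(p_1+\dots+p_{i-1})}\sgn(W)\sgn(W'),
\]
as the Koszul rule requires.

\medskip\noindent
{\bf Step 2: the image of $\theta$ is $\cH$.}
When $v_i(w)=0$, Lemma \ref{cellcomp} says that $w\circ_iw'$ is obtained by
substituting $w'$ for $i$. So the decomposition of words into pieces shows that
$\cK$ is generated by the empty word, the word $12$, and the words
$b_m=1\,2\,1\,3\,1\cdots1\,(m{+}1)\,1$. The first two are sent to $e$ and
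$\smallsmile$.

The terms of $\theta(b_m)(x_0,\dots,x_m)$ are those of the brace. Consider the
term in which $x_j$ is the $r_j$-th argument of $x_0$. Move the $p_j$ gaps
belonging to $x_j$ so that they follow $\gamma_j$, and then move
$\gamma_1,\dots,\gamma_m$ in turn to the front. The sign has exponent
\[
\sum_{j\ge1}p_j(p_0-r_j)+\sum_{j\ge1}(n_j+j-1).
\]
Since $r_j=n_j+j-p_1-\dots-p_{j-1}$, this is $\varepsilon+\kappa+m(m-1)/2$
modulo 2. So $\theta(b_m)$ is the brace, up to a sign depending only on $m$.

\medskip\noindent
{\bf Step 3: $\theta$ is injective.}
Let $R$ be the free ring on $y_1,\dots,y_k$, and regard words without bars as
monomials. Given $p_1,\dots,p_k$, define $x_i\in\bar C^{p_i}(R)$ on monomials by
\[
x_i(z_1,\dots,z_{p_i})=y_i\,z_1\,y_i\cdots y_i\,z_{p_i}\,y_i
\]
if no $z_r$ is $1$, and by $0$ otherwise. For a reduced word $w$ with
$\sum p_i$ gaps, $\theta(w)(x)$ is plus or minus the monomial $w$ if $v_i=p_i$
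for all $i$, and is zero otherwise. Thus every coefficient of a chain $\xi$ can
be read off from $\theta(\xi)$.

\medskip\noindent
{\bf Step 4: $\theta$ is a chain map.}
Put $E(\xi)=\partial\theta(\xi)-\theta(\partial\xi)$. We first show that
$E(\xi)(x)$ vanishes when it has degree 0. Let $\xi=w$ have $q$ gaps in
standard order, so that $\sum p_i=q-1$. On inputs of total degree $q$ the only
marking is $w$ itself, with sign $(-1)^{q(q-1)/2}$. Interpreting a value as
zero when the degrees do not match, we get
\[
(\partial\theta(w))(x)=(-1)^{q-1+q(q-1)/2}
\sum_{i,r}(-1)^{p_1+\dots+p_{i-1}+r}\,w(\dots,d^rx_i,\dots).
\]
By Lemma \ref{values}(c) and (\ref{boundary}) the sum is $(\partial w)(x)$. The
sign in front equals $(-1)^{(q-1)(q-2)/2}$, so the right side is
$\theta(\partial w)(x)$.

Now suppose that $E(\xi)(x)$ has degree $n\ge1$. By Step 1 and the Leibniz rule,
\[
E(b_n\circ_1\xi)=E(b_n)\circ_1\theta(\xi)\pm\theta(b_n)\circ_1E(\xi).
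\]
Evaluate this on $x$ and on $z_1,\dots,z_n\in R=\bar C^0(R)$. The result has
degree 0, so the first two terms vanish by what we have just shown. The third
is $\pm E(\xi)(x)(z_1,\dots,z_n)$. Hence $E(\xi)=0$. \qed

\section{The equivalence between $\cD$ and $\cC_2$.}\label{seccompare}

In this section and the next we prove Theorem \ref{topthm}(i).

A point $c\in\cC_2(k)$ is a tuple of axis-parallel rectangles $c_1,\dots,c_k$
in $I^2$, called little squares, with disjoint nonempty interiors. Through the
coordinates of their sides, $\cC_2(k)$ is a subset of $\mathbb R^{4k}$. We say
that $c_i$ is {\it left of} $c_j$ if the right side of $c_i$ is at or to the
left of the left side of $c_j$, and we define {\it below} in the same way. Two
rectangles have disjoint interiors exactly when one is left of or below the
other.

\begin{definition}
A pair $(c,f)\in\cC_2(k)\times\cD(k)$ is {\it compatible} if any two distinct
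indices can be named $i$ and $j$ in such a way that either
\begin{description}
\item[(H)] $c_i$ is left of $c_j$ and $f_i<f_j$, or
\item[(V)] $c_i$ is below $c_j$ and $f_i\lhd f_j$.
\end{description}
The space of compatible pairs is $\cZ(k)$.
\end{definition}

The relations ``left of'' and ``below'' survive when a square is shrunk, and
when two squares are rescaled together into a third. By (\ref{stable}), the
relations $<$ and $\lhd$ survive the corresponding operations on cacti. So
$\cZ$ is a suboperad of $\cC_2\times\cD$, and its two projections are maps of
operads. It remains to show that they are weak equivalences.

In arity 0 all three spaces are points. For $k\ge1$, (\ref{stable}) and
(\ref{split}) give $\cZ(k)\cong Z\times M$, where $Z$ is the space of
compatible pairs in $\cC_2(k)\times\cF(k)$. It is therefore enough to treat the
two projections of $Z$. We call their fibres the {\it slices} of $Z$.

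\begin{example}
The complex $\cF(2)$ is a circle, with vertices $12$ and $21$ and edges $121$
and $212$. If $c_1$ is below $c_2$, the slice over $c$ is the closed edge
$121$. If $c_1$ is left of $c_2$ and their heights overlap, it is the vertex
$12$.
\end{example}

\begin{proposition}\label{slices}
The slices of $Z$, over points of $\cF(k)$ and over points of $\cC_2(k)$, are
contractible.
\end{proposition}

The proof is in the next section. To apply the proposition we use McCord's
criterion \cite[Theorem 6]{Mc}: {\it a map $p:Z\to B$ is a weak equivalence if
$B$ has a basis of open sets $U$ for which $p^{-1}(U)\to U$ is a weak
equivalence.}

\begin{lemma}\label{project}
Let $B$ be a subset of a Euclidean space that is a finite union of convex sets
$B_\lambda$, each closed in $B$. Let $Y_\lambda$ be subspaces of a space $Y$,
and let $Z=\bigcup B_\lambda\times Y_\lambda\subset B\times Y$. If every fibre
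of the projection $p:Z\to B$ is contractible, then $p$ is a weak equivalence.
\end{lemma}

\begin{proof}
Given $b\in B$, let $U$ be the intersection of $B$ with an open ball about $b$,
so small that it meets only those $B_\lambda$ that contain $b$. These sets $U$
form a basis. The homotopy $b'\mapsto(1-t)b'+tb$ preserves each
$U\cap B_\lambda$. So it contracts $U$ and, applied to the first coordinate, it
deforms $p^{-1}(U)$ onto $p^{-1}(b)$. Thus $U$ and $p^{-1}(U)$ are both
contractible, and McCord's criterion applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{topthm}(i)]
For each pair of indices the definition offers four alternatives. Let $\lambda$
run over the ways of choosing one alternative for every pair. Then
$Z=\bigcup B_\lambda\times Y_\lambda$, where $B_\lambda\subset\cC_2(k)$ is
defined by the chosen conditions on the squares and $Y_\lambda\subset\cF(k)$ by
those on the cactus. The $B_\lambda$ cover $\cC_2(k)$. They are defined by weak
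linear inequalities among the sides, so they are convex and closed in
$\cC_2(k)$. By Proposition \ref{slices} and Lemma \ref{project},
$Z\to\cC_2(k)$ is a weak equivalence.

The $Y_\lambda$ are subcomplexes of the finite regular CW complex $\cF(k)$.
Realize its barycentric subdivision as a simplicial complex in a Euclidean
space. Then $Z$ is the union, over the closed simplices $\sigma$, of the sets
$\bigl(\bigcup_{Y_\lambda\supset\sigma}B_\lambda\bigr)\times\sigma$. The same
two results, with the factors exchanged, show that $Z\to\cF(k)$ is a weak
equivalence.
\end{proof}

\section{The slices of $Z$.}\label{secslices}

In this section we prove Proposition \ref{slices}. In both halves of the proof
we use the following consequence of the definition: in a compatible pair,
\begin{equation}\label{nested}
\text{if $j$ is nested in $i$, then $c_i$ is below $c_j$.}
\end{equation}

\subsection{The configurations compatible with a cactus.}

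Fix $f\in\cF(k)$, and number the letters in order of first occurrence in its
reduced word. Then for $i<j$, either $f_i<f_j$ or $j$ is nested in $i$. Let
$c^0$ be the staircase, with $c^0_i=[\frac{i-1}k,\frac ik]^2$. It is compatible
with $f$.

Given any $c$ compatible with $f$, first move the horizontal coordinates of the
squares linearly to those of $c^0$. This does not affect (V). If (H) holds for
$i$ and $j$, then $i<j$, so $c_i$ is left of $c_j$ at both ends of the motion
and hence throughout.

Next move the vertical coordinates linearly to those of $c^0$. Let $i<j$. If
$f_i<f_j$, then (H) now holds throughout. Otherwise $j$ is nested in $i$. By
(\ref{nested}), $c_i$ is below $c_j$ at both ends of the motion, so (V) holds
throughout. These two motions contract the slice over $f$ to $c^0$.

\subsection{The cacti compatible with a configuration.}

Write $\cF_c$ for the slice over $c\in\cC_2(k)$. We use induction on $k$; for
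$k=1$ the slice is a point. Let $k\ge2$, and number the squares so that $c_k$
has the highest bottom side, at height $h$. Put $c'=(c_1,\dots,c_{k-1})$. Call
$i$ {\it high} if the top side of $c_i$ is strictly higher than $h$. Thus $k$
is high, and if $i$ is not high then $c_i$ is below $c_k$.

A high square is not below any square. This has two consequences, both for
cacti in $\cF_c$ and for cacti in $\cF_{c'}$.
\begin{enumerate}
\item By (\ref{nested}), nothing is nested in a high lobe. So each high lobe
consists of a single arc.
\item The high squares are linearly ordered from left to right, and any two
high indices must satisfy (H). So their arcs come in the same order as their
squares.
\end{enumerate}

For $f'\in\cF(k-1)$ and $\tau\in I$, define $f'*\tau\in\cF(k)$ as follows.
Follow $f'$ until time $\tau$, raise the $k$-th coordinate from $0$ to $1$,
follow the rest of $f'$, and normalize. The map $(f',\tau)\mapsto f'*\tau$ is a
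continuous injection of a compact space, hence an embedding. Its image consists
of the normalized cacti whose $k$-th lobe is a single arc, so by (1) it
contains $\cF_c$.

Let $f=f'*\tau$. By (\ref{stable}), the relations among the first $k-1$ lobes
are the same for $f$ as for $f'$. Also $f_i\lhd f_k$ for all $i<k$, so $i$ and
$k$ satisfy (V) whenever $i$ is not high. Therefore $f$ is in $\cF_c$ if and
only if $f'\in\cF_{c'}$ and, for each high $i<k$, the time $\tau$ lies outside
the open interval $J(f'_i)$, on the same side of it as $c_k$ lies of $c_i$.

By (2), this last condition says that $\tau_-(f')\le\tau\le\tau_+(f')$. Here
$\tau_-$ is the end of the arc belonging to the nearest high square to the left
of $c_k$, or $0$ if there is none, and $\tau_+$ is the start of the arc
belonging to the nearest high square to the right, or $1$ if there is none.
Again by (2), $\tau_-\le\tau_+$. Both functions are continuous on $\cF_{c'}$,
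because the arc of a high lobe $i$ has length $1/(k-1)$ and midpoint
$1-\int_0^1f'_i$. Thus
\[
\cF_c\cong\{\,(f',\tau)\in\cF_{c'}\times I\ :\
\tau_-(f')\le\tau\le\tau_+(f')\,\}.
\]
Sliding $\tau$ down to $\tau_-(f')$ deforms this space onto a copy of
$\cF_{c'}$, which is contractible by induction. This proves Proposition
\ref{slices}, and with it Theorems \ref{topthm} and \ref{chainthm}. \qed

\end{document}
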